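\documentclass{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=1.1in,top=1.5in,right=1in,bottom=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Percolation thresholds for cycles of a given dimension]{On the percolation threshold for cycles of a given dimension in Gaussian excursion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the levels at which giant $k$-cycles appear in the excursion sets of isotropic Gaussian fields in large dimension $n$. For the Bargmann--Fock field and $k$ proportional to $n$, they lie within $O(\log n)$ of the zeros of the expected Euler characteristic, a relation observed numerically in low dimensions by Bobrowski and Skraba~\cite{BS1}. For fields with more than one length scale, the Euler characteristic misses these levels by an explicit factor. We also show that the ordinary percolation threshold is of order $\sqrt n$.
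\end{abstract}

\section{Introduction and main results}

The percolation of the excursion sets $\{f\ge u\}$ of a smooth Gaussian field on $\R^n$ has been studied since the work of Molchanov and Stepanov~\cite{MS}. For the Bargmann--Fock field, the critical level is zero in the plane (Rivera and Vanneuville~\cite{RV}) and strictly positive for $n\ge3$ (Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV}). An unbounded path is only the first of $n-1$ kinds of large structure that appear as $u$ decreases. On a large torus one can ask, for each $1\le k\le n-1$, when the excursion set contains $k$-cycles that are nontrivial in the torus. This is the homological percolation problem of Bobrowski and Skraba~\cite{BS1},\cite{BS2}. In simulations in dimensions $2$, $3$ and $4$ they found that the $k$th threshold is close to the $k$th zero of the expected Euler characteristic. This extends an older rule of thumb for $k=1$, see~\cite{NMW}, and they left its explanation open. For plaquette and permutohedral models, Duncan, Kahle and Schweinhart~\cite{DKS} identified the threshold in the self-dual case $k=n/2$. We are not aware of any result that locates the thresholds of a smooth Gaussian field for $k\ne n/2$. In this paper we do so as $n\to\infty$, and we determine for which fields the Euler characteristic gives the right answer.

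Let $\nu$ be a probability measure with compact support in $(0,\infty)$, and let $f$ be the smooth centered Gaussian field on $\R^n$ with
$$\E[f(x)f(y)]=\rho(x-y),\qquad \rho(x)=\int e^{-t|x|^2/2}\,\nu(dt).$$
Apart from the restriction on the support, these are by Schoenberg's theorem all the continuous isotropic correlations that make sense in every dimension. When $\nu$ is a point mass, $f$ is the Bargmann--Fock field up to a dilation. For an integer $L$, we also write $f$ for the field on $\T_L=\R^n/L\Z^n$ with covariance $\sum_{m\in\Z^n}\rho(x-y+Lm)$, and we set $\T_\infty=\R^n$. Consider the map in singular homology with integer coefficients
$$\iota_{k,u}:H_k(\{f\ge u\})\to H_k(\T_L).$$
The thresholds for giant $k$-cycles are
$$u_k^-=\sup\Big\{u:\lim_{L\to\infty}\Pa(\iota_{k,u}\text{ is onto})=1\Big\},\qquad u_k^+=\inf\Big\{u:\lim_{L\to\infty}\Pa(\iota_{k,u}=0)=1\Big\}.$$
Clearly $u_k^-\le u_k^+$.

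The expected Euler characteristic of $\{f\ge u\}\subset\T_L$ is a positive multiple of $\He_{n-1}(u/\sigma_L)e^{-u^2/2\sigma_L^2}$, where $\sigma_L^2\to1$ is the variance of $f$ and $\He_j$ is the $j$th Hermite polynomial for the weight $e^{-x^2/2}$; see \cite[Chapter 12]{AT}. For every $\nu$, the predicted thresholds are therefore the zeros
$$z_1>z_2>\dots>z_{n-1}$$
of $\He_{n-1}$. They fill out the interval $(-2\sqrt n,2\sqrt n)$. The true thresholds involve one more quantity:
$$A=\frac12\int_0^\infty\Big(\int t^2e^{-ts}\,\nu(dt)\Big)^{1/2}ds.$$

Our first result concerns cycles whose dimension and codimension are both proportional to $n$.

\begin{theorem}\label{main}
For every $\epsilon\in(0,1/2)$ there is a constant $C=C(\nu,\epsilon)$ such that, for $n$ large and $\epsilon n\le k\le(1-\epsilon)n$,
$$Az_k-C\log n\le u_k^-\le u_k^+\le Az_k+C\log n.$$
\end{theorem}

By Minkowski's inequality, $A\ge\frac12\big\|\int_0^\infty te^{-ts/2}ds\big\|_{L^2(\nu)}=1$. Equality holds exactly when the functions $t\mapsto te^{-ts/2}$ are all proportional in $L^2(\nu)$, that is, when $\nu$ is a point mass. So the Euler characteristic prediction is asymptotically correct for the Bargmann--Fock field. For every other field in our class it is off by the factor $A>1$. This factor can be arbitrarily large: if $\nu$ is uniform on $m$ points whose successive ratios tend to infinity, then $A\to\sqrt m$.

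Since $z_k-z_{k+1}\ge\pi/\sqrt n$, the theorem also gives $u_{k'}^+<u_k^-$ whenever $k,k'$ are in the stated range and $k'-k\ge C\sqrt n\log n$. Thus there are at least $c\sqrt n/\log n$ distinct transitions.

The leading order persists much closer to the ends of the range. For $\gamma\in[0,1]$, define $w_\gamma\in[-2,2]$ by
$$\frac1{2\pi}\int_{w_\gamma}^2\sqrt{4-x^2}\,dx=\gamma.$$

\begin{theorem}\label{quantile}
Let $k=k(n)$ satisfy $k/n\to\gamma\in[0,1]$ and $\min(k,n-k)/\log n\to\infty$. Then
$$\lim_{n\to\infty}\frac{u_k^-}{\sqrt n}=\lim_{n\to\infty}\frac{u_k^+}{\sqrt n}=Aw_\gamma.$$
\end{theorem}

Our last result is about ordinary percolation. Let $\ell_c(n)$ be the supremum of the levels $u$ for which $\{f\ge u\}\subset\R^n$ has an unbounded component with positive probability.

\begin{theorem}\label{ordinary}
We have
$$2A\le\liminf_{n\to\infty}\frac{\ell_c(n)}{\sqrt n}\le\limsup_{n\to\infty}\frac{\ell_c(n)}{\sqrt n}<\infty.$$
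\end{theorem}

For comparison, the critical level of the Gaussian free field on $\Z^n$ is of order $\sqrt{\log n}$; see Drewitz and Rodriguez~\cite{DR}. We do not determine the constant in {\sc Theorem}~\ref{ordinary}, and we do not prove that $u_k^-=u_k^+$ for fixed $n$.

The proofs rest on the method that Garcia~\cite{Gar} uses to count the equilibria of a random vector field by their number of unstable directions. The Kac--Rice weight $|\det(X-tI)|$, together with the condition on the index, turns the Lagrange multiplier $t$ into an eigenvalue of prescribed rank of a matrix one size larger. A large deviation estimate then ties the multiplier to the index. For symmetric matrices this identity goes back to Fyodorov~\cite{Fyo} and to Auffinger, Ben Arous and \v{C}ern\'y~\cite{ABC}. We apply it to the heat flow of $f$, where the time derivative plays the part of the multiplier. It shows that a moving excursion set almost never shrinks through a critical point of low index. Morse theory then carries cycles from large times, when the field is nearly constant, back to time zero.

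The integral defining $A$ is the Euclidean analogue of the energy $\int_0^1\sqrt{\xi''}$ reached by Subag's Hessian descent~\cite{Su} in spherical spin glasses (see also Huang and Sellke~\cite{HS}), and that algorithm suggested our choice of moving level. The duality between $k$ and $n-k$ that we use appears in~\cite{BS1},\cite{DKS}.

{\sc Section} 2 studies the logarithmic energy of configurations near the Hermite zeros. {\sc Section} 3 uses it to bound a determinant-weighted integral over the Gaussian Orthogonal Ensemble. {\sc Section} 4 describes the field under the heat flow, and {\sc Section} 5 shows that the critical points which obstruct our construction are rare. The deformation of cycles is carried out in {\sc Section} 6, and the three theorems above are proved in {\sc Section} 7. Throughout, $n$ is large, $1\le k\le n-1$ and $N=n+1$. The positive constants $c,C$ depend only on $\nu$, and on $\epsilon$ where it appears.

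\section{The logarithmic energy near the Hermite zeros}

Let $\zeta_1>\dots>\zeta_N$ be the zeros of $\He_N$, and put $z_n=-2\sqrt n$. We use the following classical facts. They follow from the three-term recurrence, interlacing, and Sturm comparison for the equation $y''+(j+\frac12-\frac{x^2}4)y=0$ satisfied by $\He_j(x)e^{-x^2/4}$; see \cite[Chapter VI]{Sz}.
\begin{enumerate}
\item We have $|\zeta_i|\le2\sqrt n$ and $\sum_i\zeta_i=0$. Moreover $\zeta_i\ge z_i$ for $i\le n$, and $z_{n-i}=-z_i$ for $1\le i\le n-1$.
\item If $i/n\to\gamma\in[0,1]$, then $z_i/\sqrt n\to w_\gamma$.
\item For every $\epsilon>0$ there is $\beta=\beta(\epsilon)$ with $\zeta_i-\zeta_{i+1}\le\beta/\sqrt n$ for $\epsilon n\le i\le(1-\epsilon/2)n$.
\end{enumerate}

On the chamber $\{\lambda_1>\dots>\lambda_N\}$ define
$$\Psi(\lambda)=\frac14\sum_i\lambda_i^2-\sum_{i<j}\log(\lambda_i-\lambda_j),\qquad\Phi(\lambda)=\Psi(\lambda)-\Psi(\zeta).$$
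The function $\Psi$ is convex. The Hermite equation gives Stieltjes' relation $\zeta_i/2=\sum_{j\ne i}(\zeta_i-\zeta_j)^{-1}$, which says that $\nabla\Psi(\zeta)=0$. Writing $d=\lambda-\zeta$, we obtain
\begin{equation}\label{breg}
\Phi(\lambda)=\frac{|d|^2}4+\sum_{i<j}h\Big(\frac{d_i-d_j}{\zeta_i-\zeta_j}\Big),\qquad h(y)=y-\log(1+y)\ge0.
\end{equation}
We need to know how far one coordinate can move at a cost of order $n\log n$. Set
$$\theta_k=\inf\{\lambda_{k+1}:\Phi(\lambda)\le80\,n\log n\}.$$
By \eqref{breg}, every $\lambda$ in this infimum satisfies $|d|\le18\sqrt{n\log n}$. Taking $\lambda=\zeta$ shows that $\theta_k\le2\sqrt n$.

\begin{lemma}\label{rigid}
The following bounds hold.
\begin{enumerate}
\item For $1\le r\le n-k$, we have $\theta_k\ge z_{k+r}-18\sqrt{n\log n/r}$.
\item For $\epsilon n\le k\le(1-\epsilon)n$, we have $\theta_k\ge z_k-C\log n$.
\end{enumerate}
\end{lemma}

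\begin{proof}
Let $\Phi(\lambda)\le80\,n\log n$. For $k<i\le k+r$ we have $d_i\le\lambda_{k+1}-\zeta_{k+r}$. Hence $\zeta_{k+r}-\lambda_{k+1}\le|d|/\sqrt r$, which gives (1).

For (2), put $\Lambda=250\beta$ and $\delta=\Lambda\log n$, and suppose that $\lambda_{k+1}\le\zeta_{k+1}-\delta$. Let $r=\lfloor\delta\sqrt n/(2\beta)\rfloor$. Starting at $k+1$, lay down consecutive blocks of indices $J_0,\dots,J_p$ with $|J_l|=2^lr$, where $p$ is maximal subject to the total length being at most $\epsilon n/2$. Then $p\le2\log n$ and $|J_p|\ge\epsilon n/8$.

Let $m_l$ be the mean of $d$ over $J_l$. On $J_0$ we have $d_i\le-\delta+\beta r/\sqrt n\le-\delta/2$. On the other hand $|m_p|\le|d|/\sqrt{|J_p|}=O(\sqrt{\log n})$. So $m_p-m_0\ge\delta/4$.

For $|\eta|\le1/2$ we have $\sup_y(\eta y-h(y))=-\eta-\log(1-\eta)\le\eta^2$, so that $h(y)\ge\eta y-\eta^2$. We use this in \eqref{breg} for the pairs $i\in J_l$, $j\in J_{l+1}$, with
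$$\eta_{ij}=-\alpha\,\frac{\zeta_i-\zeta_j}{|J_l||J_{l+1}|},\qquad\alpha=\frac{\Lambda n}{72\beta^2}.$$
This is allowed, because $|\eta_{ij}|\le3\alpha\beta/(2\sqrt n|J_l|)=O(1/\log n)$. For each $l$, the linear terms add up to $\alpha(m_{l+1}-m_l)$ and the squares to at most $9\alpha^2\beta^2/(2n)$. Therefore
$$\Phi(\lambda)\ge\frac{\alpha\delta}4-\frac{9\alpha^2\beta^2\log n}n=\frac{\Lambda^2}{576\beta^2}\,n\log n>80\,n\log n,$$
a contradiction. Thus $\theta_k\ge\zeta_{k+1}-\delta\ge z_k-\beta/\sqrt n-\delta$.
\end{proof}

For the rest of the paper we fix
\begin{equation}\label{q}
q=\theta_k-20\sqrt{\log n}.
\end{equation}
Note that $q\le2\sqrt n$ and $|q|\le C\sqrt{n\log n}$.

\section{On the Gaussian Orthogonal Ensemble}

Under $\E_n$, let $G$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $2$ on the diagonal and $1$ off it. Its ordered eigenvalues have density
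$$\frac1{Z_n}\prod_{i<j}(\lambda_i-\lambda_j)\prod_ie^{-\lambda_i^2/4},\qquad\text{where}\quad\frac{Z_{n+1}}{Z_n}=2^{(n+2)/2}\,\Gamma\Big(\frac{n+1}2\Big);$$
see Mehta~\cite{Me}. In size $N$, this density is proportional to $e^{-\Phi}$. For a symmetric matrix $H$, let $i_m(H)$ be $1$ if $H$ is invertible with exactly $m$ positive eigenvalues, and $0$ otherwise. We write $i_{\le k}=\sum_{m\le k}i_m$.

The first lemma is the symmetric case of \cite[Lemma 5.3]{Gar} (see also \cite{ABC}), with the trace carried along.

\begin{lemma}\label{up}
For $0\le m\le n$ and every Borel function $g\ge0$ on $\R^2$,
$$\int_\R e^{-t^2/4}\,\E_n\big[|\det(G-tI)|\,i_m(G-tI)\,g(t,\tr G)\big]dt=\frac{Z_N}{Z_n}\,\E_N\Big[g\Big(\lambda_{m+1},\sum_{j\ne m+1}\lambda_j\Big)\Big].$$
\end{lemma}

\begin{proof}
The factor $i_m$ places $t$ in position $m+1$ among the eigenvalues of $G$. The determinant supplies the Vandermonde factors involving $t$, and $e^{-t^2/4}$ supplies its weight. The integrand is thus the unnormalized density of $N$ ordered eigenvalues, multiplied by $g/Z_n$.
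\end{proof}

The large deviation estimate that we need comes from convexity alone.

\begin{lemma}\label{ld}
We have $\E_N[e^{\Phi/2}]\le2^N$.
\end{lemma}

\begin{proof}
Since $\Phi$ is convex and $\Phi(\zeta)=0$, we have $\Phi(\frac{\lambda+\zeta}2)\le\frac12\Phi(\lambda)$. A change of variables gives $\int e^{-\Phi/2}\le2^N\int e^{-\Phi}$.
\end{proof}

Together, the two lemmas show that a multiplier below $q$ is very unlikely to come with an index of at most $k$.

\begin{theorem}\label{matrix}
If $|q'-q|\le1/2$ and $t_0\ge0$, then
$$\int_\R e^{-(t-t_0)^2/2}\,\E_n\Big[|\det(G-tI)|\,i_{\le k}(G-tI)\Big(q'+\frac{\tr G}n-t\Big)_+\Big]dt\le C^nn^{n/2}\,n^{-20n}.$$
\end{theorem}

\begin{proof}
By {\sc Lemma}~\ref{up}, the left side is $Z_N/Z_n\le C^nn^{n/2}$ times the sum over $m\le k$ of
\begin{equation}\label{term}
\E_N\Big[e^{t^2/4-(t-t_0)^2/2}\,\frac Nn\Big(\frac{nq'}N+\frac1N\sum_j\lambda_j-t\Big)_+\Big],\qquad t=\lambda_{m+1}.
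\end{equation}
We have $|nq'/N-q|\le1$ and $|\sum_j\lambda_j|\le\sqrt N|d|$. So the integrand vanishes unless
\begin{equation}\label{ev}
\lambda_{k+1}\le t<q+1+|d|/\sqrt N.
\end{equation}
If $\Phi\le80\,n\log n$, then $|d|/\sqrt N\le18\sqrt{\log n}$, and \eqref{q} and \eqref{ev} would give $\lambda_{k+1}<\theta_k$. Hence \eqref{ev} forces $\Phi>80\,n\log n$.

It remains to bound the integrand on the event \eqref{ev}. Recall that $|d|\le2\sqrt\Phi$. The exponential factor is at most $1$ when $t\le0$. When $t>0$ we have $t\le2\sqrt n+1+|d|/\sqrt N$, and the factor is at most $e^{Cn+\Phi/8}$. Since $|t|\le2\sqrt n+|d|$, the remaining factors are at most $Cn(1+|d|)\le Cne^{\Phi/8}$. By {\sc Lemma}~\ref{ld}, the quantity \eqref{term} is at most
$$C^n\,\E_N\big[e^{\Phi/4}\mathbf 1_{\{\Phi>80n\log n\}}\big]\le C^n2^Nn^{-20n}.\qedhere$$
\end{proof}

\section{The field under the heat flow}

For $0\le s\le n$, let $f_s$ be the convolution of $f$ with the centered Gaussian law of covariance $(s/n)I$. Then $f_0=f$ and
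$$\partial_sf_s=\frac1{2n}\Delta f_s.$$
On $\R^n$, a Gaussian integral gives
\begin{equation}\label{cov}
\E[f_s(x)f_{s'}(y)]=\int\Big(1+\frac{t(s+s')}n\Big)^{-n/2}\exp\Big(-\frac{t|x-y|^2}{2(1+t(s+s')/n)}\Big)\nu(dt).
\end{equation}
On $\T_L$ the covariance is the periodization of \eqref{cov}. Define $a(s),b(s)>0$ by
$$a(s)^2=\int t\Big(1+\frac{2ts}n\Big)^{-n/2-1}\nu(dt),\qquad b(s)^2=\int t^2\Big(1+\frac{2ts}n\Big)^{-n/2-2}\nu(dt).$$
Differentiating \eqref{cov}, we find that on $\R^n$
\begin{equation}\label{jet}
\big(\nabla f_s(x),\nabla^2f_s(x)\big)=\big(a(s)\,g,\ b(s)(G+\xi I)\big)\quad\text{in distribution.}
\end{equation}
Here $g$ is a standard Gaussian vector, $\xi$ is a standard Gaussian variable, $G$ is as in {\sc Section} 3, and the three are independent.

The support of $\nu$ is compact in $(0,\infty)$. So for $s\le n$, the numbers $a(s)$, $b(s)$ and the standard deviation of $f_s(x)$ all lie between $e^{-Cn}$ and $Ce^{-cs}$. For $s\le\sqrt n$ we also have $(1+2ts/n)^{-n/2-2}=e^{-ts}(1+O((s+s^2)/n))$. It follows that
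\begin{equation}\label{An}
\frac12\int_0^nb(s)\,ds=A+O(1/n).
\end{equation}

The next lemma says that distant points are almost independent. Let $\vartheta=\sqrt{1+n^{-2}}$.

\begin{lemma}\label{dec}
Let $n\le L\le\infty$. Let $x_1,\dots,x_m\in\T_L$ have mutual distances at least $n$, and let $s_1,\dots,s_m\in[0,n]$.
\begin{enumerate}
\item The pairs $(\nabla f_{s_l}(x_l),\nabla^2f_{s_l}(x_l))$, $l\le m$, have a joint density. It is at most $C^m$ times the density of $m$ independent pairs distributed as $\vartheta$ times the right side of \eqref{jet}, with $s=s_l$.
\item We have $\Var\sum_lf_{s_l}(x_l)\le Cm$. If every $s_l$ equals $n$, the bound improves to $Cme^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply to the $l$th pair the linear map that turns \eqref{jet} into a standard Gaussian vector in $\R^p$, where $p=n(n+3)/2$. This map has norm at most $e^{Cn}$. The derivatives of \eqref{cov} of order at most four are bounded by $Ce^{-c|x-y|^2}$. So on $\R^n$, the cross-covariance of the normalized pairs at $x$ and $y$ has norm at most $e^{Cn-c|x-y|^2}$.

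The lifts of the $x_l$ to $\R^n$ form an $n$-separated set. A ball of radius $R$ contains at most $(1+2R/n)^n\le e^{2R}$ of them. Summing over all the lifts other than a given one, we get a total of at most $e^{-cn^2}$. Thus the covariance matrix $\Sigma$ of the $m$ normalized pairs satisfies $\|\Sigma-I\|\le n^{-2}$. The corresponding density is at most
$$\Big(\frac{1+n^{-2}}{1-n^{-2}}\Big)^{pm/2}\le C^m$$
times the centered Gaussian density of covariance $\vartheta^2I$. This proves (1). The same summation applied to \eqref{cov} itself proves (2).
\end{proof}

\section{Obstructing critical points and the Gaussian Orthogonal Ensemble}

From now on $10n^3\le L\le\infty$. We tile $\T_L$ by the unit cubes with integer vertices. A \emph{cell} is a closed face of one of these cubes. For a cell $\sigma$ of dimension $i\le k$ with center $y_\sigma$, set
$$\kappa_i=n^{-4}(1+1/n)^{-i},\qquad R_i=n^3+i\sqrt n,\qquad B_\sigma=\{x:|x-y_\sigma|\le R_i\}.$$
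Then $\kappa_i\ge n^{-4}/e$ and $R_i\le2n^3$. On $B_\sigma\times[0,n]$ define
$$F^\sigma(x,s)=f_s(x)-\frac{\kappa_i}2\big(|x-y_\sigma|^2+s\big)+\frac q2\int_0^sb(s')\,ds'.$$
The middle term localizes the problem, and the last term moves the level. The symbols $\nabla$, $\nabla^2$ and $\Delta$ always refer to $x$. The heat equation gives
\begin{equation}\label{pde}
\partial_sF^\sigma=\frac1{2n}\tr\nabla^2F^\sigma+\frac q2\,b(s).
\end{equation}

We call an interior point $(x,s)$ an \emph{obstruction} for $\sigma$ if at this point
$$\nabla F^\sigma=0,\qquad i_{\le k}(\nabla^2F^\sigma)=1,\qquad\partial_sF^\sigma>0.$$
The total weight of the obstructions is
$$W_\sigma=\int_0^n\ \sum_{x:\,(x,s)\text{ is an obstruction}}\partial_sF^\sigma(x,s)\,ds.$$
We say that $\sigma$ is \emph{good} if the following three conditions hold, and \emph{bad} otherwise:
\begin{enumerate}
\item[(G1)] $f_s(x)\le n$ on $B_\sigma\times[0,n]$;
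\item[(G2)] $f_n(x)\ge-1$ on $\sigma$;
\item[(G3)] $W_\sigma<1/n$.
\end{enumerate}

\begin{theorem}\label{rare}
Let $\sigma_1,\dots,\sigma_m$ be cells of dimension at most $k$ whose centers have mutual distances at least $4n^3+n$. Then
$$\Pa(\sigma_1,\dots,\sigma_m\text{ are all bad})\le n^{-4nm}.$$
\end{theorem}

\begin{proof}
The balls $B_{\sigma_l}$ are at mutual distances at least $n$, so {\sc Lemma}~\ref{dec} applies to any choice of one point in each. We show that, for each of the three conditions, the probability that it fails for all $m$ cells is at most $n^{-14nm}$. This is enough. If all the cells are bad, then one condition fails for at least $m/3$ of them, and $3^mn^{-14nm/3}\le n^{-4nm}$.

We begin with (G3). Fix times $s_1,\dots,s_m$. By \eqref{pde}, the weight
$$w_s(H)=i_{\le k}(H)\Big(\frac{\tr H}{2n}+\frac q2\,b(s)\Big)_+$$
of a critical point is a lower semicontinuous function of its Hessian $H$. We apply the weighted Kac--Rice formula (\cite[Theorem 6.4]{AW} and monotone convergence) to the map
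$$(x_l)_{l\le m}\mapsto\big(\nabla F^{\sigma_l}(x_l,s_l)\big)_{l\le m}$$
on the product of the balls. It expresses the expected product of the $m$ weighted counts as the integral of $\prod_lw_{s_l}(H_l)|\det H_l|$ against the joint density of the gradients and Hessians, with the gradients set to zero.

By {\sc Lemma}~\ref{dec}(1), this integral is at most $C^m$ times a product of $m$ integrals of the same form. In each of these, the gradient and the Hessian of $F^\sigma$ are replaced by the independent variables
$$\vartheta a(s)g-\kappa_i(x-y_\sigma)\qquad\text{and}\qquad\vartheta b(s)(G-tI),\quad t=\frac{\kappa_i}{\vartheta b(s)}-\xi.$$
The density of the first variable at zero, integrated over $x\in\R^n$, equals $\kappa_i^{-n}$. For the second we have
$$w_s(H)|\det H|=\frac{(\vartheta b(s))^{n+1}}2\,|\det(G-tI)|\,i_{\le k}(G-tI)\Big(\frac q\vartheta+\frac{\tr G}n-t\Big)_+.$$
The variable $t$ is Gaussian with unit variance and positive mean, and $|q/\vartheta-q|\le1/2$. So {\sc Theorem}~\ref{matrix} bounds each of the $m$ integrals by $C^nn^{4n}n^{n/2}n^{-20n}$. Integrating over the times, we get $\E\prod_lW_{\sigma_l}\le n^{-15nm}$. Markov's inequality gives the claim for (G3).

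Next we treat (G1). The field $f_s(x)$ has bounded variance, and the variance of its increments is at most $C(|x-x'|^2+|s-s'|^2)$. By Dudley's bound, its expected supremum on $B_\sigma\times[0,n]$ is at most $C\sqrt{n\log n}$. If (G1) fails for all $m$ cells, then the supremum of $\sum_lf_{s_l}(x_l)$ over the product of these sets exceeds $mn$. By {\sc Lemma}~\ref{dec}(2) and the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}, this has probability at most $e^{-cmn^2}$.

For (G2), the variances of $f_n$ and of its directional derivatives are at most $Ce^{-cn}$. Hence $\E\sup_\sigma(-f_n)\le1/2$, and the same argument gives the bound $\exp(-cme^{cn})$.
\end{proof}

\section{Deforming cycles into the excursion set}

Put $v=\frac q2\int_0^nb(s)\,ds$. By \eqref{q} and \eqref{An},
\begin{equation}\label{v}
v=A\theta_k+O(\sqrt{\log n}).
\end{equation}

\begin{theorem}\label{deform}
Almost surely the following holds. Let $X$ be a cubical subcomplex of $\T_L$ of dimension at most $k$, all of whose cells are good. Then there is a continuous map $\varphi:X\to\{f\ge v-4\}$ that is homotopic in $\T_L$ to the inclusion and moves each point by at most $3n^3$.
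\end{theorem}

The proof has four steps and occupies the rest of this section.

The first step is to choose a level for each good cell $\sigma$. Write $F=F^\sigma$ and $i=\dim\sigma$. Almost surely, $0$ is a regular value of $(x,s)\mapsto\nabla F(x,s)$. Indeed, the vector $\nabla f_s(x)$ is nondegenerate. By compactness we can write $f=\tilde f+\sum_{j\le p}g_jh_j$, with deterministic smooth $h_j$ and standard Gaussians $g_j$ independent of each other and of $\tilde f$, so that the vectors $\nabla(h_j)_s(x)$ span $\R^n$ at every point of $B_\sigma\times[0,n]$. The parametric form of Sard's theorem then applies. So the interior zeros of $\nabla F$ form a smooth curve $\mathcal C$, and along it $dF=\partial_sF\,ds$.

The obstructions form an open subset of $\mathcal C$ on which $s$ is a local coordinate. By the area formula, their image under $F$ has Lebesgue measure at most $W_\sigma<1/n$. By Sard's theorem we can therefore choose
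$$u_\sigma\in\Big(v-2-\frac{2i+1}n,\ v-2-\frac{2i}n\Big)$$
that is not the value of $F$ at any obstruction, and is a regular value of $F|_{\mathcal C}$, $F(\cdot,0)$ and $F(\cdot,n)$. A point of $\mathcal C$ at which $\partial_sF=0$ is critical for $F|_{\mathcal C}$. So is a point at which $\nabla^2F$ is singular, because $ds$ vanishes on $\mathcal C$ there. Consequently, at every point of $\mathcal C$ with $F=u_\sigma$:
\begin{equation}\label{dich}
\begin{gathered}
\nabla^2F\text{ is invertible, }\partial_sF\ne0,\text{ and}\\
\text{if }\partial_sF>0,\text{ then }\nabla^2F\text{ has at least }k+1\text{ positive eigenvalues.}
\end{gathered}
\end{equation}

The second step is Morse theory. Define
$$Y^\sigma=\{(x,s)\in B_\sigma\times[0,n]:F^\sigma(x,s)\ge u_\sigma\},\qquad Y_0^\sigma=Y^\sigma\cap\{s=0\}.$$

\begin{lemma}\label{morse}
The pair $(Y^\sigma,Y_0^\sigma)$ is $k$-connected. Moreover, $\sigma\times\{n\}\subset Y^\sigma$, and $f\ge v-4$ on $Y_0^\sigma$.
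\end{lemma}

\begin{proof}
By (G2), we have $F\ge v-1-n^{-3}>u_\sigma$ on $\sigma\times\{n\}$. On $Y_0^\sigma$ we have $f\ge F\ge u_\sigma\ge v-4$. This proves the last two statements.

By (G1), on $\partial B_\sigma\times[0,n]$ we have $F\le n+C|q|-n^2/(2e)<u_\sigma$. So $Y^\sigma$ is a compact manifold with corners. Its boundary consists of the slices at $s=0$ and $s=n$ and of the hypersurface $\{F=u_\sigma\}$, which meets these slices transversally. The function $s$ has no interior critical points. Its critical points on the hypersurface are the points in \eqref{dich}, and they have $0<s<n$. Near such a point the hypersurface is a graph $s=\psi(x)$, and at the point
$$\nabla^2\psi=-\nabla^2F/\partial_sF.$$
These critical points are therefore nondegenerate and finite in number.

We now apply Morse theory for manifolds with boundary (see \cite{Br} or \cite[Part I]{GM}) to $Y^\sigma\cap\{s\le s_0\}$ as $s_0$ increases. At a critical point with $\partial_sF<0$, the set $Y^\sigma$ is locally $\{s\le\psi(x)\}$. The field $-\partial/\partial s$ points into it, and the homotopy type does not change. At a critical point with $\partial_sF>0$, the set is locally $\{s\ge\psi(x)\}$, and a cell is attached whose dimension is the index of $\psi$. This index is the number of positive eigenvalues of $\nabla^2F$, which is at least $k+1$ by \eqref{dich}. Up to homotopy, $Y^\sigma$ is thus obtained from $Y_0^\sigma$ by attaching cells of dimension at least $k+1$.
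\end{proof}

The third step is to check that these sets are nested. Let $\sigma'$ be a face of $\sigma$, of dimension $i'<i$, with both cells good. Then $|y_\sigma-y_{\sigma'}|\le\sqrt n/2$, so $B_{\sigma'}\subset B_\sigma$ and
$$|x-y_\sigma|^2\le\Big(1+\frac1n\Big)|x-y_{\sigma'}|^2+\frac{n(n+1)}4.$$
Since $\kappa_i(1+1/n)\le\kappa_{i'}$, it follows that $F^\sigma\ge F^{\sigma'}-n^{-2}$ on $B_{\sigma'}\times[0,n]$. Also $u_\sigma\le u_{\sigma'}-1/n$. Hence $Y^{\sigma'}\subset Y^\sigma$ and $Y_0^{\sigma'}\subset Y_0^\sigma$.

In the fourth step we construct a homotopy $\mathcal H:X\times[0,1]\to\T_L\times[0,n]$ such that $\mathcal H(x,0)=(x,n)$ and, for each cell $\sigma$ of $X$,
$$\mathcal H(\sigma\times[0,1])\subset Y^\sigma,\qquad\mathcal H(\sigma\times\{1\})\subset Y_0^\sigma.$$
We proceed by induction on the dimension of the cells. Suppose that $\mathcal H$ has been defined over $\partial\sigma$. By the third step and {\sc Lemma}~\ref{morse}, it maps the disk $(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])$ into $Y^\sigma$ and the boundary of this disk into $Y_0^\sigma$. The disk has dimension at most $k$, so by {\sc Lemma}~\ref{morse} it can be deformed into $Y_0^\sigma$ relative to its boundary. This deformation extends $\mathcal H$ over $\sigma\times[0,1]$.

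Finally, let $\varphi$ be the projection of $\mathcal H(\cdot,1)$ to $\T_L$. It is homotopic to the inclusion, and $\varphi(\sigma)\subset B_\sigma\cap\{f\ge v-4\}$. {\sc Theorem}~\ref{deform} follows. \qed

\section{Proof of the main results}

Call a unit cube \emph{good} if all its faces of dimension at most $k$ are good, and \emph{bad} otherwise. Let $U$ be the union of the closed bad cubes. We measure the distance between cubes by the distance between their centers.

\begin{lemma}\label{peierls}
For any cube $Q$ and any $R>0$, the probability that $Q$ is bad and is connected in $U$ to a cube at distance at least $R$ is at most $2^{-m}$, where $m=\lfloor R/(6n^3)\rfloor$.
\end{lemma}

\begin{proof}
On this event there is a chain of bad cubes from $Q$ to distance $R$ in which consecutive cubes intersect. Let $Q_1=Q$. Given $Q_l$, let $Q_{l+1}$ be the successor of the last cube of the chain that lies within distance $5n^3$ of $Q_l$. This produces bad cubes $Q_1,\dots,Q_m$ with mutual distances greater than $5n^3$ and consecutive distances at most $6n^3$. There are at most $(13n^3)^{nm}$ such sequences, and at most $3^{nm}$ ways to choose a face of each cube. By {\sc Theorem}~\ref{rare}, the probability is at most $(39n^3\cdot n^{-4})^{nm}\le2^{-m}$.
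\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quantile}]
Fix $n$ and let $L\to\infty$. Apply {\sc Lemma}~\ref{peierls} with $R=L/4$ and sum over the $L^n$ cubes. With probability tending to one, every component of $U$ lies in an embedded ball of $\T_L$. On this event the restriction $H^{n-k}(\T_L)\to H^{n-k}(U)$ is zero, since $n-k\ge1$. By Poincar\'e--Lefschetz duality, this restriction is the map $H_k(\T_L)\to H_k(\T_L,\T_L\setminus U)$. So $H_k(\T_L\setminus U)\to H_k(\T_L)$ is onto.

The union of the good cubes contains $\T_L\setminus U$. If $X$ is its $k$-skeleton, then $H_k(X)\to H_k(\T_L)$ is also onto. By {\sc Theorem}~\ref{deform}, this map factors through $H_k(\{f\ge v-4\})$. With \eqref{v} we conclude that
\begin{equation}\label{lower}
u_k^-\ge A\theta_k-C\sqrt{\log n}.
\end{equation}

For the upper bounds, let $u<u_{n-k}^-$ and $u'>-u$. The fields $f$ and $-f$ have the same law. So with probability tending to one, every class in $H_{n-k}(\T_L)$ is represented in $\{f\le-u\}$. A $k$-cycle in $\{f\ge u'\}$ is disjoint from all these representatives. The intersection pairing on the torus is nondegenerate, so the class of this cycle is zero. Hence
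\begin{equation}\label{dual}
u_k^+\le-u_{n-k}^-.
\end{equation}

{\sc Theorem}~\ref{main} follows from \eqref{lower}, \eqref{dual}, {\sc Lemma}~\ref{rigid}(2) and the symmetry $z_{n-k}=-z_k$.

For {\sc Theorem}~\ref{quantile}, use {\sc Lemma}~\ref{rigid}(1) with $r=\min(k,n-k,\lfloor\sqrt n\rfloor)$. Then $r/n\to0$ and $r/\log n\to\infty$, so \eqref{lower} gives $\liminf u_k^-/\sqrt n\ge Aw_\gamma$. Applying this to $n-k$, and using \eqref{dual} and $w_{1-\gamma}=-w_\gamma$, we get $\limsup u_k^+/\sqrt n\le Aw_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
For the lower bound, take $L=\infty$ and $k=1$, and consider the layer of cubes in $\R^2\times[0,1]^{n-2}$, indexed by $\Z^2$. A $*$-connected circuit of bad cubes around $[-j,j]^2$ passes through $(i,0)$ for some $i\ge j$, and it reaches distance at least $i$ from that cube. By {\sc Lemma}~\ref{peierls}, the probability that such a circuit exists tends to zero as $j\to\infty$. By planar duality, there is almost surely an infinite self-avoiding path of good cubes in the layer.

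Its $1$-skeleton $X$ is connected and unbounded. By {\sc Theorem}~\ref{deform}, so is $\varphi(X)\subset\{f\ge v-4\}$. Thus $\ell_c(n)\ge v-4$. By \eqref{v} and {\sc Lemma}~\ref{rigid}(1) with $r=\lfloor\sqrt n\rfloor$, we have $v\ge(2A-o(1))\sqrt n$.

The upper bound uses a standard renormalization argument, in the form given by R\'ath~\cite{Ra}. Let $E_h(x)$ be the event that a connected subset of $\{f\ge u\}$ meets both spheres about $x$ of radii $10^h$ and $3\cdot10^h$. On each of these spheres fix a $10^{h-1}$-net with at most $61^n$ points. If $h\ge1$ and $E_h(x)$ occurs, then $E_{h-1}$ occurs at some point of each net. Iterating from $E_h(0)$, we obtain one of at most $61^{2n2^h}$ deterministic binary trees, with the property that $f$ reaches $u$ in the closed unit ball about each of its $2^h$ leaves.

The descendants of a vertex of height $j-1$ lie within $10^j/3$ of it. So if two leaves separate at height $j$, their unit balls are at distance at least $10^j$. For any choice of one point in each ball, the sum of the values of $f$ at these points therefore has variance at most
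$$2^h\Big(1+\sum_{j\ge1}2^{j-1}e^{-c100^j}\Big)\le C2^h.$$
The increments of $f$ have variance at most $C|x-y|^2$. By the Sudakov--Fernique inequality, its expected supremum on a unit ball is at most $C\sqrt n$. For $u>C\sqrt n$, the Borell--TIS inequality gives
$$\Pa(E_h(0))\le61^{2n2^h}\exp\big(-c\,2^h(u-C\sqrt n)^2\big).$$
If $u$ is a large enough multiple of $\sqrt n$, this tends to zero as $h\to\infty$. An unbounded component would force $E_h(0)$ for all large $h$, so almost surely there is none.
\end{proof}

\end{document}
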